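\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\check R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\begin{center}
{\LARGE\bf Equivalence of the coordinate Bethe ansatz and the quantum inverse scattering method for $n$-state Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $U(1)$-invariant nearest neighbour Hamiltonians with any number $n$ of states per site. Under explicit non-degeneracy inequalities, we prove that three properties are equivalent: solvability by the coordinate Bethe ansatz, the existence of one $U(1)$-invariant local charge besides energy and magnetization, and the existence of a regular $R$-matrix generating the Hamiltonian. Neither hermiticity nor difference form is assumed. The $R$-matrix is built from the Bethe wave functions and is rational on a curve of genus at most one. For $n=3$ this provides the $R$-matrix of the SpR model, whose existence had been left open.
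\end{abstract}

\section{Introduction}

Most exact solutions of spin chains come from one of two methods. The coordinate Bethe ansatz (CBA) \cite{Bethe} starts from the Hamiltonian and superposes plane waves. The quantum inverse scattering method (QISM) \cite{STF} starts from a solution of the Yang--Baxter equation and obtains the Hamiltonian as one member of a commuting family. A third test of integrability is the existence of local charges. Grabowski and Mathieu \cite{GM} proposed that a single extra charge should decide the matter.

Cramp\'e, Frappat and Ragoucy \cite{CFR} classified the three-state $U(1)$-invariant Hamiltonians solvable by CBA, and pointed out that it was unknown whether CBA and QISM solve the same models. Fonseca, Frappat and Ragoucy \cite{FFR} then looked for the $R$-matrices case by case. For one 19-vertex family, called SpR, they excluded difference form and left the general question open. They also found a 14-vertex Hamiltonian with no $R$-matrix, so an equivalence requires some non-degeneracy. In the other direction, Melo and Martins \cite{MM} developed the algebraic Bethe ansatz for a general $U(1)$-invariant $R$-matrix.

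There has been recent progress on charges. Hokkyo \cite{Hok} proved that a conserved energy current (the Reshetikhin condition) implies infinitely many local charges. Sanatani, Shiraishi and Ishii \cite{SSI} deduced from the same condition an $R$-matrix of difference form, and left the two-parameter case open. These theorems assume a diagonalizable Hamiltonian and a charge of prescribed form, and they do not involve the Bethe ansatz. For isotropic chains \cite{SS} and for classes of spin-1 chains (see \cite{SeW} and references therein), the existence of charges has been analysed by Shiraishi's method \cite{Shi}.

In this paper we prove that the three notions coincide for all non-degenerate $U(1)$-invariant $n$-state Hamiltonians (theorem \ref{thm:main}). We do not classify the models. The passage from a charge to Bethe's form of the eigenfunctions holds much more generally (theorem \ref{thm:charge}). It is a rigorous lattice version of the principle that higher conservation laws force factorized scattering \cite{ShW,Par}. For the converse we use the shuffle product of Feigin and Odesskii \cite{FO}, and the idea of defining an $R$-matrix as a transition matrix between bases of weight functions \cite{TV,MO}. Our arguments on configurations of maximal width resemble those of \cite{Shi}.

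Section \ref{sec:GS} fixes the setting. Section \ref{sec:CBA} states the theorems and derives the Bethe ansatz from a charge. Section \ref{sec:R} derives the $R$-matrix from the Bethe ansatz. Section \ref{sec:cons} gives consequences, in particular for $n=3$.

\section{General settings\label{sec:GS}}

\subsection{Hamiltonian and local charges}

Each site carries $\CC^n$, $n\ge3$, with basis $\ket0,\dots,\ket{n-1}$ and $s^z\ket a=a\ket a$. We take $H=\sum_j h_{j,j+1}$, where $h$ is a complex matrix commuting with $s^z_1+s^z_2$. By adding multiples of the identity and of $s^z_1+s^z_2$, we arrange that $h\ket{0,0}=0$ and $\bra{1,0}h\ket{1,0}+\bra{0,1}h\ket{0,1}=0$. The amplitudes for hopping onto an empty site are
\begin{equation}
r^a_b=\bra{a-b,b}h\ket{a,0},\qquad l^a_b=\bra{b,a-b}h\ket{0,a},\qquad 1\le b\le a\le n-1 .
\end{equation}
We write $q_a=r^a_a$, $p_a=l^a_a$, $q=q_1$ and $p=p_1$.

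We work on the infinite chain. A \emph{stack} $\ket a_x$ consists of $a\geq1$ excitations on site $x$. A \emph{configuration} is a finite product of stacks on distinct sites, all other sites being in the state $\ket0$. Its \emph{width} is the number of sites from its first stack to its last. The width of a linear combination is the largest width occurring in it.

Let $\cV=\bigoplus_M\cV_M$ be the span of the configurations, graded by $S^z=M$. Let $\cV^{\le x}$ and $\cV^{\ge x}$ be spanned by those whose stacks all lie on sites $\le x$, respectively $\ge x$. The translation $K$ by one site to the right makes $\cV_M$ a free $\CC[K^{\pm1}]$-module for $M\geq1$, and we put $\cV_M(K)=\cV_M\otimes\CC(K)$. A $K$-linear form on $\cV_M$ is \emph{finite} if it vanishes on all but finitely many configurations, counted up to translation.

A \emph{charge} is an operator $Q$ that commutes with $H$ and is the sum of the translates of a density of finite range. We require this density to commute with $S^z$ and to annihilate the vacuum. The \emph{dispersion} of $Q$ is the Laurent polynomial $f$ such that $Q=f(K)$ on $\cV_1$. The dispersions of $S^z$ and $H$ are $1$ and $\eps(z)=qz+p/z$. A charge is \emph{trivial} if it is a combination of $S^z$ and $H$.

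\subsection{Non-degeneracy and symmetries}

For two variables put $K=z_1z_2$ and $\kappa=p+qK$, and set
\begin{gather}
X=\bra{1,1}h\ket{1,1},\qquad Y=\bra{2,0}h\ket{2,0}+\bra{0,2}h\ket{0,2},\nonumber\\
\alpha=r^2_1+l^2_1/K,\qquad \beta=\bra{2,0}h\ket{1,1}+K\bra{0,2}h\ket{1,1},\nonumber\\
KD=\kappa\,(z_1+z_2)-YK-q_2K^2-p_2,\nonumber\\
\Lambda_0(z_1,z_2)=K\big(\kappa D-(XD+\alpha\beta)z_1\big).\label{eq:Lambda}
\end{gather}
The polynomial $\Lambda_0$ is the numerator of the two-body scattering amplitude, as in \cite{CFR}.

\begin{defi}
$H$ is \emph{non-degenerate} if $h$ and its transpose $h^{\sf T}$ both satisfy:
\begin{itemize}
\item[(i)] all the $r^a_b$ and $l^a_b$ are non-zero;
\item[(ii)] the numbers $w_a=q_{a-1}/q_a$, $2\le a\le n-1$, are distinct;
\item[(iii)] for $3\le a\le n-1$, the vectors $(\bra{b,a-b}h\ket{a,0})_{0<b<a}$ and $(\bra{b,a-b}h\ket{0,a})_{0<b<a}$ are linearly independent;
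\item[(iv)] $\Lambda_0$ has no non-constant factor depending on only one of its variables.
\end{itemize}
\end{defi}

Transposition and reflection of the chain both replace $\Lambda_0(y,w)$ by $(yw)^3\Lambda_0(1/w,1/y)$, and both preserve non-degeneracy. We denote their composition by $\sharp$. It fixes $K$ and all dispersions.

\begin{lem}\label{lem:width}
Assume (i) for $h$ and $h^{\sf T}$, and let $M\ge2$. Then $H$ raises by exactly one the width of every non-zero vector of $\cV_M(K)$ and of every non-zero finite form. Hence neither space has a non-zero finite-dimensional $H$-invariant subspace.
\end{lem}
\emph{Proof.} Choose the representatives whose first stack is on site $0$. The part of $H$ going from width $\omega$ to width $\omega+1$ is $H_++K^{-1}H_-$, where the constant matrices $H_+$ and $H_-$ extend a configuration to the right and to the left. The map $H_+$ is injective, as one sees from the terms $r^a_1$ that move one excitation. So $H_++K^{-1}H_-$ is injective over $\CC(K)$. For forms, use $H^{\sf T}$. \hfill$\square$

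\section{Coordinate Bethe ansatz\label{sec:CBA}}

\subsection{Results}

With $M$ variables $z_i=e^{ik_i}$, we write $K=\prod z_i$, $\hat f=\sum f(z_i)$ and $E=\hat\eps$. Given a rational function $\zeta(z,w)$, the shuffle product of two symmetric functions is
\begin{equation}
(v*v')(z)=\sum_{I\sqcup J}v(z_I)\,v'(z_J)\prod_{i\in I,\,j\in J}\zeta(z_i,z_j).
\end{equation}
It is associative, and multiplication by $\hat f$ is a derivation of it.

\begin{defi}
$H$ is \emph{solvable by CBA} if there are $\zeta\ne0$ and symmetric rational functions $N_a(z_1,\dots,z_a)$, with $N_0=N_1=1$, such that the linear map
\begin{equation}\label{eq:psi}
\psi\big(\ket{a_1}_{x_1}\cdots\ket{a_r}_{x_r}\big)=(K^{x_1}N_{a_1})*\cdots*(K^{x_r}N_{a_r}),\qquad x_1<\dots<x_r,
\end{equation}
satisfies $\psi(Hv)=E\,\psi(v)$ for all $v\in\cV$.
\end{defi}

For $n=3$ this is the ansatz of \cite{CFR} for the eigenvectors of $H^{\sf T}$. It descends to a periodic chain of length $L$ when $z_i^L=\prod_{j\ne i}\zeta(z_i,z_j)/\zeta(z_j,z_i)$.

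\begin{thm}\label{thm:main}
For a non-degenerate $H$ the following are equivalent.
\begin{itemize}
\item[(a)] $H$ is solvable by CBA.
\item[(b)] $H$ has a non-trivial charge.
\item[(c)] There is a matrix $\cR(x,y)$, analytic near $(0,0)$, such that
\begin{gather}
\cR_{12}(y,z)\cR_{23}(x,z)\cR_{12}(x,y)=\cR_{23}(x,y)\cR_{12}(x,z)\cR_{23}(y,z),\label{eq:YBE}\\
\cR(x,x)=1,\qquad \partial_x\cR(x,0)|_{x=0}=h,\nonumber
\end{gather}
the last equality holding up to multiples of $1$ and $s^z_1+s^z_2$.
\end{itemize}
In that case $\cR$ can be chosen $U(1)$-invariant and rational on $\Gamma\times\Gamma$, where $\Gamma$ is an algebraic curve of genus at most one.
\end{thm}

Since (b) is invariant under transposition, $H$ and $H^{\sf T}$ are solvable together. The next theorem does not assume non-degeneracy.

\begin{thm}\label{thm:charge}
Suppose that $(p,q)\ne(0,0)$ and that $H$ has a charge $Q$ whose dispersion $f$ is not a combination of $1$ and $\eps$. Then there are $\zeta\neq0$ and a $K$-linear map $\psi$ from $\cV$ to symmetric rational functions such that $\psi(\ket1_x)=z^x$,
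\[
\psi H=E\psi,\qquad \psi Q=\hat f\psi,\qquad \psi(cc')=\psi(c)*\psi(c').
\]
The last equality holds whenever the configuration $c'$ lies far enough to the right of $c$, the required gap depending only on $M$. This remains true if a site has several states for each value $a\ge2$ of $s^z$. For $n$-state chains such that $h$ and $h^{\sf T}$ satisfy (i), $H$ is solvable by CBA.
\end{thm}

\begin{rmk}\label{rmk:range}\rm
The proof uses finitely many sectors at a time. It therefore suffices that, for each $M$, the operator $Q$ agrees on $\bigoplus_{m\le M}\cV_m$ with a sum of finite range.
\end{rmk}

\subsection{Proofs}

\subsubsection{Local form of the eigenvalue equation}

Place two-site states on the sites $0,1$. For the ansatz \eqref{eq:psi}, the eigenvalue equation on one stack is
\begin{equation}\label{eq:one}
EN_a=\psi(h\ket{a,0})+K^{-1}\psi(h\ket{0,a}).
\end{equation}
Since $E$ is a derivation, the equation on two adjacent stacks then becomes
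\begin{equation}\label{eq:two}
\psi(h\ket{a,b})=\psi(h\ket{a,0})*KN_b+N_a*\psi(h\ket{0,b}).
\end{equation}
Conversely, the equation on any configuration follows from \eqref{eq:one} for its stacks and \eqref{eq:two} for its bonds.

We shall also use the following fact, where $M\geq2$ and forms take values in rational functions of the $z_i$:
\begin{equation}\label{eq:O}
\text{a finite form $\chi$ with $\chi H=E\chi$ is zero.}
\end{equation}
Otherwise $E$ would be an eigenvalue of a finite matrix over $\CC(K)$, whereas it is transcendental over that field.

\subsubsection{Proof of theorem \ref{thm:charge}}

$\bullet$ \textbf{Two excitations.} Put $B_m=z^0*z^m$ and $\psi(\ket1_x\ket1_{x+m})=K^xB_m$ for $m\ge1$. The eigenvalue equation holds for $m\ge2$ whatever $\zeta$ is. Because $E$ is transcendental, the equations on one-site states can be solved. They give the values of $\psi$ on these states as $B_1$ times elements of $\CC(K,E)$. The equation for $m=1$ then reads $\kappa B_0=X'B_1$ with $X'\in\CC(K,E)$. It is solved by $\zeta=(\kappa-X'z_1)/(z_1-z_2)$. The form $\psi Q-\hat f\psi$ is finite, so it vanishes by \eqref{eq:O}.

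\medskip
$\bullet$ \textbf{$M\ge3$ excitations.} Suppose $\psi$ is known in the lower sectors. On a configuration with a large gap, set $\psi_0(cc')=\psi(c)*\psi(c')$. By associativity this does not depend on the gap chosen. Set $\psi_0=0$ on the other configurations. Both $H$ and $Q$ act as derivations across a large gap, so the forms
\[
\chi_1=\psi_0(H-E),\qquad \chi_2=\psi_0(Q-\hat f)
\]
are finite. They satisfy $\chi_1(Q-\hat f)=\chi_2(H-E)$.

Let $\Phi$ be the space of finite forms with values in $\CC(K)$. It is a module over the polynomial ring $\mathcal P=\CC(K)[H,Q]$. The field $\mathbb L$ of symmetric rational functions is also a $\mathcal P$-module, with $H$ and $Q$ acting as $E$ and $\hat f$. The pair $(\chi_1,\chi_2)$ is a cycle in the middle of the Koszul complex of $H-E$ and $Q-\hat f$ acting on $\Phi\otimes_{\CC(K)}\mathbb L$. The homology there is $\mathrm{Tor}_1^{\mathcal P}(\Phi,\mathbb L)$.

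The functions $1$, $z\eps'$ and $zf'$ are linearly independent, so the Jacobian of $(K,E,\hat f)$ with respect to $(z_1,z_2,z_3)$ is non-zero. Hence $\mathbb L$ is a vector space over the fraction field of $\mathcal P$. It is therefore flat, and the Tor group vanishes. So there is a finite form $\chi$ with $\chi(H-E)=\chi_1$ and $\chi(Q-\hat f)=\chi_2$. The form $\psi=\psi_0-\chi$ has the required properties.

\medskip
$\bullet$ \textbf{Exact product form.} Assume (i), and that \eqref{eq:psi} holds in the lower sectors. This time, define $\psi_0$ by \eqref{eq:psi} on all configurations of width at least $2$. Equations \eqref{eq:one} and \eqref{eq:two} in the lower sectors show that $\chi_1$ has width at most $2$. By lemma \ref{lem:width}, $\chi$ is supported on single stacks. So \eqref{eq:psi} holds with $N_M=\psi(\ket M_0)$. \hfill$\square$

\subsubsection{The implications (c)$\Rightarrow$(b)$\Rightarrow$(a)}

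Under (c), the second logarithmic derivative of the transfer matrix commutes with the first. It equals $\pm\sum_j[h_{j,j+1},h_{j+1,j+2}]$ plus two-site terms (see for instance \cite{dL}). Its $U(1)$-invariant part, minus a constant, is a charge whose dispersion contains $\pm q^2z^2$. This gives (b).

A charge with zero dispersion vanishes. Indeed, in the lowest sector where it did not, it would kill every configuration with a large gap. Its image would then contradict lemma \ref{lem:width}. So a non-trivial charge satisfies the hypothesis of theorem \ref{thm:charge}, which gives (a).

\section{From the Bethe ansatz to the $R$-matrix\label{sec:R}}

In this section $H$ is non-degenerate and solvable by CBA.

\subsection{Results}

\begin{prop}\label{prop:wave}
One can take $\zeta(z,w)=\Lambda(z,w)/(z-w)$, where $\Lambda$ is a polynomial of bidegree $(d,d)$, $1\le d\le3$, coprime to $\Lambda(w,z)$. Then $\psi$ is injective and takes values in Laurent polynomials. Moreover, for $v\in\cV_M$,
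\begin{equation}\label{eq:deg}
\begin{split}
v\in\cV^{\le x}&\iff \deg_{z_1}\psi(v)\le x+(M-1)(d-1),\\
v\in\cV^{\ge x}&\iff z_1^{-x}\psi(v)\text{ is regular at }z_1=0 .
\end{split}
\end{equation}
\end{prop}

We shall identify $\cV$ with its image under $\psi$.

\begin{prop}\label{prop:charges}
There is a series $u(t)=-pt/q+O(t^2)$ such that $(t,u(t))$ lies on a curve $\Gamma$ of genus at most one, and such that $\hat f\,\cV\subset\cV$ for every Laurent polynomial $f$ with
\begin{equation}\label{eq:adm}
f(1/t)+f(u(t))\in\CC[[t]].
\end{equation}
\end{prop}

\begin{prop}\label{prop:R}
Let $A_t$ be multiplication by $\prod_i(z_i-u(t))/(1-tz_i)$. There are deformations $N_a(t)$ of the $N_a$, and a matrix $\cR(t,s)$, such that
\begin{equation}\label{eq:R}
N_a(t)*A_tN_b(s)=\sum_{a',b'}\bra{a',b'}\cR(t,s)\ket{a,b}\;N_{a'}(s)*A_sN_{b'}(t).
\end{equation}
This matrix is $U(1)$-invariant and rational on $\Gamma\times\Gamma$, and $\cR(qx,qy)$ satisfies (c).
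\end{prop}

The last proposition completes the proof of theorem \ref{thm:main}.

\subsection{Proofs}

\subsubsection{Wave functions: proof of proposition \ref{prop:wave}}

$\bullet$ \textbf{Two excitations.} Equations \eqref{eq:one} and \eqref{eq:two} read $DN_2=\alpha B_1$ and $\kappa B_0=XB_1+\beta N_2$. They force
$\zeta(z_1,z_2)/\zeta(z_2,z_1)=-\Lambda_0(z_1,z_2)/\Lambda_0(z_2,z_1)$.

The polynomial $\Lambda_0(y,w)$ has bidegree $(3,3)$. Its coefficient of $w^3$ is $qy^2(q-q_2y)$, and $\Lambda_0(0,0)=-pp_2\neq0$. We have
\begin{align*}
\Lambda_0(z_1,z_2)-\Lambda_0(z_2,z_1)&=(z_2-z_1)\,K(XD+\alpha\beta),\\
z_2\Lambda_0(z_1,z_2)-z_1\Lambda_0(z_2,z_1)&=(z_2-z_1)\,\kappa KD .
\end{align*}
A common irreducible factor of $\Lambda_0(z_1,z_2)$ and $\Lambda_0(z_2,z_1)$, other than $\kappa$, would divide $KD$ and $K\alpha\beta$. It would be a function of $K$ alone dividing $KD$, which is impossible. We therefore put $\Lambda=\Lambda_0/\kappa^{3-d}$, removing the largest possible power of $\kappa$. The coefficient of $w^3$ shows that $d\ge1$.

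Multiplying $\zeta$ by a symmetric function only rescales the $N_a$, so we may take $\zeta=\Lambda/(z-w)$. Then
\begin{equation}\label{eq:N2}
N_2=-K\alpha\,\kappa^{d-2},\qquad B_1=-KD\,\kappa^{d-2},\qquad B_0=-K(XD+\alpha\beta)\,\kappa^{d-3}.
\end{equation}
If $d=1$, then $\kappa^2$ divides $K(XD+\alpha\beta)$. This forces $X=0$ and $K\alpha\propto\beta\propto\kappa$, so $N_2$ is a non-zero constant. In all cases $N_2$ is a polynomial.

The polynomial $\Lambda(\,\cdot\,,1/t)$ has $d-1$ roots $y$ that tend to $0$ with $t$. Substituting $y=Kt$ gives $t\Lambda_0(y,1/t)=\kappa^2+t\kappa(\cdots)+t^2(\cdots)$, where the dots are polynomials in $K$ and $t$. Hence each of these roots satisfies
\begin{equation}\label{eq:small}
p+qy/t=O(t).
\end{equation}

$\bullet$ \textbf{Polynomiality and degrees.} For $M\ge3$ and $a+b=M$, the coefficient of $N_M$ in \eqref{eq:two} is $\bra{M,0}h\ket{a,b}+K\bra{0,M}h\ket{a,b}$. By (iii) these linear functions have no common zero. Therefore
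\begin{equation}\label{eq:gen}
\text{$N_M$ is a $\CC[K]$-combination of shuffle products of $K^xN_a$, $a<M$.}
\end{equation}
Shuffle products have no poles on the diagonals, so all the $N_a$ are Laurent polynomials. With a constant $Y_a$, equation \eqref{eq:one} reads
\begin{equation}\label{eq:rec}
\Big(E-Y_a-q_aK-\frac{p_a}K\Big)N_a=\sum_{0<b<a}\Big(r^a_b\,N_{a-b}*(KN_b)+l^a_b\,(K^{-1}N_b)*N_{a-b}\Big).
\end{equation}
By induction, $N_a$ is regular at $z_1=0$ and has degree at most $(a-1)(d-1)$ in $z_1$. This proves the implications $\Rightarrow$ in \eqref{eq:deg}.

\medskip
$\bullet$ \textbf{Residues.} For a symmetric function $v$, put $v^\circ=v/\prod_{i<j}\zeta(z_j,z_i)$. With $S(z,w)=-\Lambda(z,w)/\Lambda(w,z)$ we have
\begin{equation}\label{eq:circ}
(v*v')^\circ=\sum_{I\sqcup J}v^\circ(z_I)\,v'^\circ(z_J)\prod_{i\in I,\ j\in J,\ i<j}S(z_i,z_j).
\end{equation}
A \emph{term} is one summand of $(N_{a_1}*\cdots*N_{a_r})^\circ$. It is labelled by a partition of the variables into blocks, ordered from left to right.

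From now on $z_1=1/t$. For $\xi=(\xi_2,\dots,\xi_m)$, let $\Res_\xi$ be the iterated residue at $z_2=\xi_2$, then at $z_3=\xi_3$, and so on. Each residue is taken with the later variables generic. We shall use the following rule repeatedly.

\begin{quote}
\textbf{Rule.} A summand of \eqref{eq:circ} has zero residue if $I$ contains one of $z_2,\dots,z_m$ but not $z_1$. The same holds after multiplication by regular factors.
\end{quote}

Indeed, let $z_i$ be the variable of lowest index in $I$. It enters the denominators only through $\Lambda(z_l,z_i)$ with $l>i$. By (iv) these do not vanish at $z_i=\xi_i$.

The functions $N_a^\circ$ are regular at $t=0$, and \eqref{eq:rec} gives
\begin{equation}\label{eq:peel}
N_a^\circ\big|_{t=0}=\frac1{q-q_az_2\cdots z_a}\sum_{0<b<a}r^a_b\,\big[t\,(N_{a-b}*KN_b)^\circ\big]_{t=0}.
\end{equation}
Only summands with $z_1$ in the right block contribute. We claim that there are constants $C_a\ne0$ such that, for every regular $P$,
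\[
\Res_{(w_2,\dots,w_a)}PN_a^\circ|_{t=0}=C_a\,P(w_2,\dots,w_a).
\]
We have $C_1=1$. When we take the residues in $z_2,\dots,z_{a-1}$, the rule keeps only the summand of \eqref{eq:peel} with left block $\{z_a\}$. Since $w_2\cdots w_{a-1}=q/q_{a-1}$, induction gives
\begin{equation}\label{eq:pole}
\Res_{(w_2,\dots,w_{a-1})}PN_a^\circ\big|_{t=0}=\frac{r^a_{a-1}\,C_{a-1}\,P(w_2,\dots,w_{a-1},z_a)}{q_{a-1}-q_az_a},
\end{equation}
which proves the claim.

Now take $v\in\cV_M^{\le0}$ and write $\psi(v)=\sum_b\psi(v_b)*N_b$ with $v_b\in\cV^{\le-1}$. At $t=0$, only summands with $z_1$ in the last block survive. By the rule, for $a\geq1$,
\begin{equation}\label{eq:tri}
\Res_{(w_2,\dots,w_a)}\psi(v)^\circ\big|_{t=0}=C_a\,\psi(v_a)^\circ(z_{a+1},\dots,z_M)+\text{contributions of }b>a .
\end{equation}
If $v\notin\cV^{\le-1}$, take the largest $a$ with $v_a\ne0$. By induction on $M$, $\psi(v_a)\neq0$, so $\psi(v)^\circ|_{t=0}\ne0$. This proves injectivity and the first line of \eqref{eq:deg}. The second line is its mirror image. \hfill$\square$

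\subsubsection{Bound states with one large and one small momentum variable}

The obstructions to local charges come from bound states in which one $z_i$ tends to $\infty$ and another tends to $0$. We show that the small variable is always the same function of the large one. We work over the field of Puiseux series in $t$, with its non-archimedean absolute value, $|t|<1$.

\begin{lem}\label{lem:none}
Let $M\ge3$, and let $\xi=(\xi_2,\dots,\xi_M)$ be such that $|\xi_2|=\dots=|\xi_{M-2}|=1$, $\xi_{M-1}$ satisfies \eqref{eq:small}, and $0<|\xi_M|<1$. Then $\Res_\xi Pv^\circ=0$ for all $v\in\cV_M$ and all $P$ regular at $\xi$.
\end{lem}
\emph{Proof.} Take a counterexample with $M$ minimal. Multiply $P$ by factors $z_i-\xi_i$ for as long as the form $\Theta(v)=\Res_\xi Pv^\circ$ stays non-zero. This process stops, because the orders of the poles are bounded. Then $\Theta$ is an eigenform of $K$ and $H$. By \eqref{eq:small}, the eigenvalues satisfy $|K|=k$ and $|E|=1/k$, where $k=|\xi_M|<1$.

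\emph{Decay.} Cut a configuration at a gap and apply \eqref{eq:circ}. By the rule, $z_1\in I$. Suppose that $I$ also contains $z_{M-1}$ and $z_M$. Expand all factors other than $v^\circ(z_I)$ in Taylor series in the variables of $I$. The residue then factorizes, and it vanishes by minimality of $M$. So only sets $J$ with $|\prod_J\xi_j|<1$ contribute. For given stacks, $\Theta$ is an exponential polynomial in the gaps, and these products are its exponents. Hence $\Theta(c)\to0$ as the width of $c$ grows, with the first stack kept on site $0$.

\emph{Estimate.} Let $\mu_\omega$ be the maximum of $|\Theta(c)|$ over such $c$ of width at least $\omega$, with $\mu_0=\mu_1$. If $\mu_\omega\neq0$, take $c$ of largest width attaining it, and consider $E\,\Theta(c)=\Theta(Hc)$. Suppose $c$ is not a single stack. The configurations of $Hc$ starting on site $-1$ are then wider than $c$, so they contribute less than $\mu_\omega/k$. The others contribute at most $\mu_{\omega-1}$. Thus $\mu_\omega\le k\mu_{\omega-1}$. This is impossible for $\omega=1$, so $M\le n-1$ and $\mu_1$ is attained at $\ket M_0$. Normalizing $\Theta(\ket M_0)=1$, we get $\mu_\omega\le k^{\omega-1}$.

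\emph{Contradiction.} Put $c_m=\ket1_0\ket{M-1}_m$ and $\theta=\Theta(c_1)$. By the rule, the first excitation of $c_m$ carries $z_1$. Moving it one site to the left thus multiplies $\Theta$ by $t$, and $|\Theta(c_2)|=k|t\theta|$.

In the eigenvalue equation for $c_2$, the term $p_{M-1}\theta$ dominates $E\,\Theta(c_2)$ and the two terms in which the first excitation hops. All the remaining configurations start on site $0$ and have width at least $3$. So $|\theta|\le k^2$. In the equation for $c_1$, every term then has absolute value less than $1$, except $\bra{M,0}h\ket{1,M-1}\,\Theta(\ket M_0)$. By (i) this term has absolute value $1$, a contradiction. \hfill$\square$

\medskip
Let $2\le M\le n$ and write $y=z_M$. Let $G$ be a term multiplied by a Laurent polynomial. Define $\rho(G)$ as the sum of $\Res_\xi G$ over all $\xi$ such that, as $t\to0$,
\[
\xi_j\to w_j\quad(2\le j<M),\qquad \xi_M\to0,\quad\xi_M\ne0 .
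\]
At a contributing point, each $\xi_j$ is a root of $\Lambda(\,\cdot\,,\xi_i)$ for some $i<j$, where $\xi_1=1/t$. So there are finitely many such points. Their coordinates are non-constant by (iv), and distinct by (ii).

If the numerator of $G$ has no pole at $y=0$, then $\rho(G)$ is a contour integral. The contours are small circles around $w_2,\dots,w_{M-1},0$, each much smaller than the next, and $t$ is smaller still. In that case \emph{we may compute $\rho(G)$ by expanding in $t$ first and then taking $\Res_{(w_2,\dots,w_{M-1},0)}$}.

\begin{lem}\label{lem:one}
We have $d\le2$. There is a series $u=\lambda t+O(t^2)$, $\lambda\ne0$, such that $\rho\big((y-u)G\big)=0$ for all such $M$ and $G$.
\end{lem}
\emph{Proof.} $\bullet$ \textbf{Case $d=1$.} By (iv), $\Lambda(y,w)=0$ is the graph of a M\"obius map $y=\gamma(w)$. Put $w_1=\infty$. For $a\le n-1$, the pole $w_a$ in \eqref{eq:pole} must be some $\gamma(w_i)$ with $i<a$. By (ii) and induction, $w_a=\gamma(w_{a-1})$.

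Hence $\rho=0$ unless $M=n$ and $\gamma(w_{n-1})=0$. If $\gamma(w_{n-1})=0$, the only contributing point is $\xi_j=\gamma^{j-1}(1/t)$, all the poles are simple, and we take $u=\gamma^{n-1}(1/t)$. Otherwise we take $u=-pt/q$.

\medskip
$\bullet$ \textbf{Case $d\ge2$.} Let $u$ be a root of $\Lambda(\,\cdot\,,1/t)$ tending to $0$. Suppose that $\Res_\xi(y-u)G\ne0$ at some contributing point.

For an ordering $\sigma$ of the variables, let $m_\sigma$ be the term whose blocks are single variables in that order. Near $\xi$, each $N_a^\circ$ is a combination of the $m_\sigma$ in its own variables, with regular coefficients. For $a=2$ this holds because $\Lambda(z,w)$ and $\Lambda(w,z)$ are coprime, so they have no common zero with non-constant coordinates. For $a\ge3$ it follows from \eqref{eq:gen}. We may thus assume $G=Pm_\sigma$ with $P$ regular. By the rule, $z_1$ comes first in $\sigma$.

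Introduce a new variable $y'$, indexed between $z_{M-1}$ and $y$, and the point $\xi'=(\xi_2,\dots,\xi_{M-1},u,\xi_M)$. For any Laurent polynomial $W$, the sum $\sum_\tau W(z_\tau)m_\tau$ over orderings of the $M+1$ variables equals $v^\circ$, where $v$ is a combination of products $z^{x_1}*\cdots*z^{x_{M+1}}$. For a regular $P'$, the residue at $\xi'$ of $P'(z^{x_1}*\cdots*z^{x_{M+1}})^\circ$ is an exponential polynomial in the $x_i$. By lemma \ref{lem:none} it vanishes for $x_1<\dots<x_{M+1}$, hence for all $x_i$. So $\Res_{\xi'}P'v^\circ=0$.

Let $\sigma'$ be $\sigma$ with $y'$ inserted just after $z_1$, so that $m_{\sigma'}=m_\sigma S(z_1,y')S(y',y)$. The function
\[
\frac{P}{(y'-u)\,S(z_1,y')\,\Lambda(y',y)}
\]
is regular at $\xi'$, since $S(z_1,y')$ has a pole at $y'=u$ and $\Lambda(0,0)\ne0$. Choose $W$ such that $W(z_{\sigma'})$ agrees with this function to high order at $\xi'$, and $W$ vanishes to high order at the other permutations of the point. Up to terms without residue,
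\[
\Lambda(y,y')\,v^\circ=-\frac{G(y)}{y'-u}+\frac{G(y')}{y-u}.
\]
The second summand is present only if $\xi_M=u$, and comes from exchanging $y$ and $y'$ in $\sigma'$. Multiplying by $y-u$ removes its pole in $y$. Taking $\Res_{\xi'}$ now gives $\Res_\xi(y-u)G=0$, a contradiction.

For $M=2$ and $G=PS(z_1,y)$, the result says that $u$ is the only small root and that it is simple. So $d=2$ and $u\in\CC[[t]]$, with $\lambda=-p/q$ by \eqref{eq:small}. \hfill$\square$

\begin{lem}\label{lem:bound}
For $v\in\cV_M$ and $P\in\CC[[t]][z_2^{\pm1},\dots,z_{M-1}^{\pm1}]$, we have $\rho(Pv^\circ)\in t\,\CC[[t]]$.
\end{lem}
\emph{Proof.} Under $\rho$, the factor $K$ acts as $(u/t)z_2\cdots z_{M-1}$, and $u/t$ is a unit. So we may take for $v$ a configuration whose first stack is on site $0$. By the rule, only terms with $z_1$ in the first block contribute, and these are regular at $t=0$.

If $y$ lies in a later block, the term carries a factor $y^x$ with $x\ge1$. By lemma \ref{lem:one} its contribution lies in $u^x\CC[[t]]$.

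If $y$ lies in the first block, set $t=0$ and expand that block by \eqref{eq:peel}. By the rule, the left sub-block must be $\{y\}$. The only denominator containing $y$ is then the prefactor in \eqref{eq:peel}, which is regular at $y=0$. So the contribution vanishes at $t=0$. \hfill$\square$

\medskip
It remains to fix $\lambda$ when $d=1$ and $\gamma(w_{n-1})=0$. The poles are simple, so $\rho(Pv^\circ)=P(\xi)\rho(v^\circ)$. Suppose that $\rho(v^\circ)\ne0$ for some $v\in\cV_n$. Lemma \ref{lem:bound} applied to all the $H^mv$ shows that $E(\xi)$ is bounded, which forces $\lambda=-p/q$. If instead all $\rho(v^\circ)$ vanish, we replace $u$ by $-pt/q$. Both lemmas then hold trivially for $G=Pv^\circ$, which is all we need below.

Thus $u=-pt/q+O(t^2)$ in all cases. For $d=1$, $u$ is a rational function of $t$. For $d=2$, the point $(u,1/t)$ lies on the curve $\Lambda=0$ of bidegree $(2,2)$. So $\Gamma$ has genus at most one.

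\subsubsection{Local charges: proof of proposition \ref{prop:charges}}

Let $f$ satisfy \eqref{eq:adm}. We prove $\hat f\cV_M\subset\cV_M$ by induction on $M$, the case $M=1$ being clear. Let $M\geq2$. By \eqref{eq:deg}, in the lower sectors $\hat f$ enlarges supports by a bounded amount. Since $\hat f$ is a derivation, $\hat fc\in\cV_M$ for every configuration $c$ with a large gap.

\medskip
$\bullet$ \textbf{Reduction to poles in $K$.} Consider the map $v\mapsto\hat fv$ modulo $\cV_M(K)$, from $\cV_M(K)$ to symmetric rational functions modulo $\cV_M(K)$. It commutes with $H$, which acts as $E$. It kills all but finitely many configurations. Its compositions with $\CC(K)$-linear forms therefore make up a finite-dimensional invariant space of finite forms. By lemma \ref{lem:width} the map is zero.

So $\hat f$ acts on $\cV_M(K)$ by a matrix over $\CC(K)$, and all but finitely many columns are Laurent polynomials. Suppose this matrix has a pole at $K_0\in\CC^*$. Its leading coefficient has finite rank and commutes with $H$ at $K=K_0$. Its image thus contains an eigenvector $\eta$ of $H$ on $\cV_M/(K-K_0)\cV_M$. Lift $\eta$ to $\cV_M$ with all last stacks on site $1$. Clearing the other poles by a polynomial in $K$, we find
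\begin{equation}\label{eq:chi}
\chi=\frac{\eta}{K-K_0}\in\cV_M+\hat f\,\cV_M .
\end{equation}
We show that this is impossible. Let $\omega$ be the width of $\eta$.

\medskip
$\bullet$ \textbf{Case $\omega\ge2$.} Let $(a_1,\dots,a_\omega)$ be the occupation numbers of a configuration of maximal width in $\eta$. The component of $H\eta$ on $(1,a_1-1,a_2,\dots,a_\omega)$ vanishes. It receives a non-zero contribution from our configuration. The only other configuration that can contribute is obtained by merging the last two entries, so it also occurs in $\eta$. After $\omega-1$ such steps we find that $(1,0,\dots,0,M-1)$ occurs in $\eta$. In particular $M\le n$.

Since $\eta\in\cV^{\ge2-\omega}$, the Laurent polynomial $y^{\omega-2}\chi$ has no pole at $y=0$. We may therefore compute $\rho(y^{\omega-2}\chi^\circ)$ by expanding in $t$. At $t=0$ we have $\chi^\circ=(K^{-1}\eta)^\circ$, with $K^{-1}\eta\in\cV^{\le0}$. Apply \eqref{eq:tri} with $a=M-1$. The result is a Laurent polynomial in $y$ with a non-zero coefficient of $y^{1-\omega}$, plus a possible multiple of $1/(y-w_M)$ from \eqref{eq:pole}. Hence $\rho(y^{\omega-2}\chi^\circ)$ is non-zero at $t=0$.

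On the other hand, $y$ acts under $\rho$ as $u$. So $\hat f$ acts as $f(1/t)+f(u)+\sum_{1<j<M}f(z_j)$, which has no pole in $t$ by \eqref{eq:adm}. By \eqref{eq:chi} and lemma \ref{lem:bound}, $\rho(y^{\omega-2}\chi^\circ)\in t\,\CC[[t]]$. This is a contradiction.

\medskip
$\bullet$ \textbf{Case $\omega=1$.} A single stack is then an eigenvector at $K_0$. By (iii), $M=2$ and $\alpha(K_0)=0$. By \eqref{eq:chi}, $N_2/(K-K_0)$ is a Laurent polynomial. In view of \eqref{eq:N2} this requires $d=2$, and it shows that $1\in\cV_2+\hat f\cV_2$.

The module $\cV_2$ is spanned by $N_2$ and the $B_m$ with $m\geq1$, and $B_{m+1}=(z_1+z_2)B_m-KB_{m-1}$. We use \eqref{eq:N2} in three cases.
\begin{itemize}
\item If $\kappa(K_0)\ne0$, then $N_2$, $B_0$ and $B_1$ all vanish at a point of $(\CC^*)^2$ where $K=K_0$ and $D=0$.
\item If $\kappa(K_0)=0$ and $X\ne0$, then $\kappa$ divides $KD$, because it divides $K\alpha$ and $K(XD+\alpha\beta)$. On $K=K_0$, the functions $N_2$ and $B_1$ vanish and $B_0=-X(z_1+z_2)+\text{const}$. Again the three have a common zero.
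\item If $\kappa(K_0)=0$ and $X=0$, evaluate at $(1/t,u)$. There $D=(\alpha/\kappa)\beta u$ and $B_m=u^{m-1}B_1$. So all elements of $\cV_2$ tend to $0$ with $t$, while $\hat f$ stays bounded.
\end{itemize}
In each case $1\notin\cV_2+\hat f\cV_2$. So the matrix of $\hat f$ has no pole, and $\hat f\cV_M\subset\cV_M$. \hfill$\square$

\subsubsection{The $R$-matrix: proof of proposition \ref{prop:R}}

From here on we use power series in the spectral parameters with coefficients in $\cV$, and keep the same notation for these spaces.

\medskip
$\bullet$ \textbf{The operator $A_t$.} Write
\[
\log\frac{1-u(t)/z}{1-tz}=\sum_{k\ge1}t^kf_k(z),\qquad f_1=\eps/q,\qquad f_k=z^k/k+\cdots .
\]
Each $f_k$ satisfies \eqref{eq:adm}. Indeed, up to a power series in $s$ and $t$, the sum of the values of the left side at $z=1/s$ and $z=u(s)$ is
\[
\log\Big(\frac{u(s)-u(t)}{s-t}\cdot\frac s{u(s)}\Big),
\]
which is itself a power series. Hence $A_t=K\exp\sum_kt^k\hat f_k$ and its inverse preserve $\cV$. Also, $A_t$ is multiplicative for $*$. By \eqref{eq:deg}, $A_t$ preserves each $\cV^{\ge x}$ and $A_t^{-1}$ preserves each $\cV^{\le x}$.

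Put $\mathcal W=\cV^{\ge0}\cap A_t\cV^{\le-1}$. Then
\begin{equation}\label{eq:W}
\cV^{\le-1}*\mathcal W\subset A_t\cV^{\le-1},\qquad \mathcal W*A_t\cV^{\ge0}\subset\cV^{\ge0}.
\end{equation}
To see this, note that the first product lies in $\cV^{\le-1}*\cV^{\ge0}=\cV$, and the second in $A_t(\cV^{\le-1}*\cV^{\ge0})=\cV$. The inclusions then follow from \eqref{eq:deg}, because its degree conditions are stable under $*$.

The same structure exists for $H^\sharp$. Each $\hat f_k$ acts separately on clusters divided by large gaps. So it has finite range in the sense of remark \ref{rmk:range}, and so does $\hat f_k^{\,\sharp}$. Theorem \ref{thm:charge}, applied to $\hat f_2^{\,\sharp}$, shows that $H^\sharp$ is solvable by CBA. By \eqref{eq:O} and induction on $M$, each $\hat f_k^{\,\sharp}$ acts on the wave functions of $H^\sharp$ as multiplication by $\hat f_k$. Thus everything said so far about $A_t$ and $H$ also applies to $A_t^\sharp$ and $H^\sharp$.

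\medskip
$\bullet$ \textbf{Deformed stacks.} Define $KN_a(t)$ as the part of $A_t\ket a_0$ in which site $0$ is empty. Then $N_a(0)=N_a$. We prove that $N_a(t)\in\mathcal W$ by induction on $a$, simultaneously for $H$ and $H^\sharp$.

Let $0<b<a$ and let $c\in\cV_b^{\le-1}$ be a configuration. For $m\le b$, the products $v*N_m(t)$ with $v\in\cV^{\le-1}_{b-m}$ lie in $A_t\cV_b^{\le-1}$ by \eqref{eq:W}. They span this space, because they do so at $t=0$. So
\[
A_tc=\nu(c)N_b(t)+\sum_{m<b}v_m*N_m(t),\qquad v_m\in\cV^{\le-1}_{b-m}.
\]
Multiply on the right by $A_tN_{a-b}$. By \eqref{eq:W}, the summands with $m<b$ still have excitations on negative sites, so they have no component on $\ket a_0$. The component of $A_t(c\ket{a-b}_0)$ on $\ket a_0$ is therefore $\nu(c)$ times a series independent of $c$. The component of $A_tc$ on $\ket b_0$ is $\nu(c)$ times a unit independent of $c$. The two are proportional, with a factor independent of $c$.

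Apply this conclusion to $H^\sharp$, and then reflect and transpose it. It says that for $c\in\cV_b^{\ge1}$, the component of $A_t\ket a_0$ on $\ket{a-b}_0\,c$ is a fixed multiple $g_b(t)$ of the component of $A_t\ket b_0$ on $c$. In other words,
\begin{equation}\label{eq:Nt}
KN_a(t)=A_tN_a-\sum_{0\le b<a}g_b(t)\,N_{a-b}*KN_b(t).
\end{equation}
By \eqref{eq:W} the right side lies in $A_t\cV^{\le0}$. So $N_a(t)\in\mathcal W$.

By \eqref{eq:deg}, the $g_b$ are the unique solution of the linear system stating that the right side of \eqref{eq:Nt} vanishes at $z_1=0$. By induction, the $N_a(t)$ are rational functions of the $z_i$ with coefficients in $\CC(t,u(t))$.

\medskip
$\bullet$ \textbf{The exchange relation.} We claim that the products $N_a(t)*A_tN_b(s)$ form a basis over $\CC[[t,s]]$ of
\[
\mathcal W_2=\cV^{\ge0}\cap A_tA_s\cV^{\le-1}.
\]
They lie in $\mathcal W_2$ by \eqref{eq:W} and \eqref{eq:deg}. They are independent because they reduce to $\ket a_0\ket b_1$ at $t=s=0$.

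To see that they span, use \eqref{eq:W} twice and reduce at $t=s=0$. Every $v\in\cV^{\ge0}$ can then be written as
\[
v=\sum_{a,b}N_a(t)*A_tN_b(s)*A_tA_sv_{ab},\qquad v_{ab}\in\cV^{\ge0}.
\]
Thus $(A_tA_s)^{-1}v=\sum v'_{ab}*v_{ab}$, where the $v'_{ab}\in\cV^{\le-1}$ are independent at $t=s=0$. This lies in $\cV^{\le-1}$ only if all the $v_{ab}$ are scalars. The claim follows.

The space $\mathcal W_2$ is symmetric in $t$ and $s$. So \eqref{eq:R} defines a $U(1)$-invariant matrix $\cR(t,s)$ of power series, with $\cR(t,t)=1$. Its entries solve a linear system over $\CC(t,u(t),s,u(s))$. They are therefore rational on $\Gamma\times\Gamma$, and analytic near $(0,0)$.

Take three parameters $t_1,t_2,t_3$. The products $N_a(t_1)*A_{t_1}N_b(t_2)*A_{t_1}A_{t_2}N_c(t_3)$ are independent, as one sees at $t_1=t_2=t_3=0$. Using \eqref{eq:R}, one can reverse the order of the parameters in two ways. The two results must agree, and this is the Yang--Baxter equation \eqref{eq:YBE}.

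\medskip
$\bullet$ \textbf{The Hamiltonian.} Put $h'=q\,\partial_t\cR(t,0)|_{t=0}$ and $\dot N_a=q\,\partial_tN_a(t)|_{t=0}$. Since $A_t=K(1+tE/q+\cdots)$, differentiating \eqref{eq:R} at $s=0$ gives
\[
\psi(h'\ket{a,b})=\dot N_a*KN_b+N_a*K(EN_b-\dot N_b).
\]
Taking $b=0$ and $a=0$, we see that $h'$ satisfies \eqref{eq:one} and \eqref{eq:two}. By \eqref{eq:one} and injectivity, there are constants $\delta_a$ such that $(h'-h)\ket{a,0}=\delta_a\ket{a,0}$ and $(h'-h)\ket{0,a}=-\delta_a\ket{0,a}$. Multiplying $N_a(t)$ by $1-\delta_at/q$ makes all the $\delta_a$ vanish. Equation \eqref{eq:two} then gives $h'=h$. \hfill$\square$

\section{Consequences\label{sec:cons}}

\subsection{Any number of states}

\begin{cor}
A non-degenerate Hamiltonian either has no non-trivial charge, or has infinitely many independent commuting charges, one of them of range three.
\end{cor}

Indeed, iterating \eqref{eq:R} at $s=0$ shows that $A_t$ is the transfer matrix of $\cR$ on $\cV$. Its logarithmic derivatives have the independent dispersions $f_k$. This proves the Grabowski--Mathieu criterion, for $U(1)$-invariant charges, in the whole class.

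\begin{rmk}\rm
Solvable non-degenerate Hamiltonians exist for every $n$. Take the integrable isotropic chain of spin $s=(n-1)/2$. Continuing the formula of \cite{FGK} to compact spin gives, up to normalization, $r^a_b=l^a_b=x_a/(b\,x_{a-b})$ with $x_a=(-1)^a/\binom{2s}a$. From this one checks (i)--(iii), with $w_a=-(2s-a+1)/(a-1)$. Condition (iv) holds because the scattering amplitude is that of the Heisenberg chain.
\end{rmk}

\subsection{Three-state Hamiltonians}

For $n=3$, conditions (ii) and (iii) are empty. In the notation of \cite{CFR}, condition (i) says that $p,q,t_1,t_2,s_1,s_2,t_p,s_p$ are non-zero. The computer-assisted classification of \cite{CFR} states that the Hamiltonians of this kind that are solvable by CBA form four families, called gZF, gIK, gB and SpR, up to the symmetries listed there. Theorems \ref{thm:main} and \ref{thm:charge} extend its meaning as follows.

\begin{cor}
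Let $n=3$, and let these eight entries be non-zero. If $H$ lies outside the four families, it has no non-trivial charge of any range and no regular $R$-matrix. If it lies in one of them and satisfies (iv), it has a regular $R$-matrix.
\end{cor}

For SpR, the polynomial $\Lambda$ is, up to the order of its variables \cite{CFR},
\[
(\tau_3^2-\tau_3+1)z_1z_2-\tau_p(z_1+z_2-\tau_3z_2)+\tau_p^2 .
\]
As a bilinear form it has determinant $\tau_3^2\tau_p^2\ne0$. So (iv) holds and $d=1$. Every 19-vertex SpR Hamiltonian therefore derives from a regular $R$-matrix that is rational in its two spectral parameters. This settles the question left open in \cite{FFR}.

\section{Conclusion}

For non-degenerate $U(1)$-invariant $n$-state Hamiltonians, CBA and QISM solve the same models, and these are exactly the models with one extra $U(1)$-invariant local charge. The $R$-matrix is obtained from the wave functions by finite linear algebra, through \eqref{eq:Nt} and \eqref{eq:R}.

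Two questions remain open. First, the 14-vertex example of \cite{FFR} shows that some non-degeneracy is needed to pass from CBA to an $R$-matrix, but we do not know whether (ii)--(iv) can be dropped once (i) is assumed. Second, we have treated one species of excitation. With several species, the scattering amplitude becomes a matrix, and its own Yang--Baxter equation would have to be derived from the charge before the argument of theorem \ref{thm:charge} could apply.

\end{document}
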